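\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{X}}
\newcommand{\by}{\mathbf{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Hierarchical Testing with Correlated Variables\\ at the Price of a Single Global Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how finely the active variables of a high-dimensional linear model can be localized under familywise error control. We show that, along a hierarchy of clusters, localizing a signal is as easy as detecting it. Our method turns an arbitrary test of the global null hypothesis into a hierarchical procedure. It redraws the part of the data that is not specific to a cluster, and rejects the cluster if the global test still rejects in half of the draws. For orthogonal designs, a global level of $\alpha(1-\alpha)/2$ gives strong familywise error control at level $\alpha$, and the type II error at most doubles. For correlated Gaussian designs with known covariance and any dimension, a similar statement holds after an arbitrarily small increase of the signal. The level is then inflated by a design constant, which is bounded for sparse Bayesian networks and factor models however strong the correlations are. For general families of groups, the price of localization is the square root of the VC dimension, up to a logarithmic factor. Finally, for sparse coefficients and sub-Gaussian errors, we determine the attainable resolution up to universal constants for every fixed design matrix.
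\end{abstract}

\section{Introduction}

When the number $p$ of covariates is large, and in particular when it exceeds the sample size $n$, many covariates are typically strongly correlated. We study significance testing in this situation for the linear model
\begin{equation}\label{model}
\by=\bx\beta^0+\eps,\qquad \eps\sim\mathcal N_n(0,\sigma^2I),
\end{equation}
with active set $S_0=\{j:\beta^0_j\neq0\}$. To a group $C\subseteq\{1,\dots,p\}$ belongs the hypothesis
$$H_{0,C}:\ \beta^0_j=0\ \text{ for all } j\in C.$$
A rejection says that $C$ contains an active variable. The smaller $C$ is, the more informative the statement.

Tests for individual coefficients have been built from sample splitting (Wasserman and Roeder, 2009; Meinshausen et al., 2009), from bias correction of the Lasso (Zhang and Zhang, 2014; van de Geer et al., 2014), and from knowledge of the covariate distribution (Cand\`es et al., 2018). They lose their power under strong correlation. Meinshausen (2008) therefore proposed testing the clusters of a tree, so that the data decide on the resolution. Mandozzi and B\"uhlmann (2016) carried this idea to $p\gg n$ under screening assumptions. Other group tests are given by Meinshausen (2015) and Guo et al.\ (2021), and a refined adjustment by Goeman and Finos (2012). Sesia et al.\ (2020) and Organ et al.\ (2026) consider false discovery rates at several resolutions.

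This literature leaves open the question that motivates the approach: are the reported clusters as small as the data allow? Optimal procedures under control of the familywise error rate (FWER) solve infinite-dimensional programs, which have been treated for few or for exchangeable hypotheses (Rosset et al., 2022; Dubey and Huo, 2026). Much more is known about testing the single global hypothesis $\beta^0=0$ (Goeman et al., 2006; Ingster et al., 2010; Addario-Berry et al., 2010; Arias-Castro et al., 2011; Kotekal and Gao, 2021). Every multiple test yields a global test, so localization is at least as hard as detection. Fromont et al.\ (2016) formalize this bound and compare the two tasks in particular Gaussian problems. We know of no general converse. A global test may pool evidence from many places without pointing to any of them.

\subsection{Our contribution}

Our main contribution is such a converse. From \emph{any} global test we construct a hierarchical procedure with strong FWER control. It rejects a cluster $C$ nearly as often as the global test would reject if the signal specific to $C$ were the only signal present (Theorems \ref{th1} and \ref{th2}). This holds for every parameter value and every cluster. No Bonferroni weights are used, and no sparsity, screening or beta-min assumption is needed. The theorems cover fixed designs with known noise level, and Gaussian designs with known covariance and arbitrary $p$ and $n$.

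It follows that the attainable resolutions coincide asymptotically with the detectable alternatives, including the leading constant of the signal strength (Corollary \ref{cor2}). The design enters only through a number $\Lambda$, which is bounded in many strongly correlated models and cannot be dispensed with. Sharp boundaries and efficient algorithms for global testing thus carry over to hierarchical testing. We also identify what is special about a hierarchy. For a general family of groups, the signal must be multiplied by the square root of its VC dimension, up to a logarithmic factor (Theorem \ref{th3}).

Our second contribution concerns fixed designs with $p\gg n$, where sparsity has to be used. We require validity for all sub-Gaussian errors. Then detection implies localization for every design matrix and every family of groups, and a single functional of the design determines what is attainable (Theorem \ref{th4}).

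Several ideas in the proofs are borrowed. The proof of Theorem \ref{th1} is a covering argument in the style of C\'ordoba and Fefferman (1975). With a worse constant, that theorem also follows from the maximal inequality of Cairoli (1970). Theorems \ref{th2} and \ref{th3} use hypercontractivity (Nelson, 1973); Nagda and Wein (2026) use its reverse form to amplify weak global tests. Theorem \ref{th4} combines the midpoint argument of optimal recovery (Donoho, 1994; Juditsky and Nemirovski, 2020) with mixture e-values for sub-Gaussian hypotheses (Larsson et al., 2025).

\subsection{Outline of the paper}

Section \ref{sec:method} presents the method, and Section \ref{sec:fwer} its error control and power. Section \ref{sec:opt} shows that the resolution is optimal and examines the roles of the design and of the hierarchy. Section \ref{sec:robust} treats sparse models with arbitrary fixed design. All proofs follow the References.

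\section{Description of method}\label{sec:method}

The method has four steps: clustering, choice of a global test, resampling, and aggregation. We consider two settings.
\begin{description}
\item[(F)] The design is fixed and $\sigma$ is known. Put $Z=\by/\sigma$, $M=\bx$ and $\theta=\bx\beta^0/\sigma$.
\item[(R)] The rows of $\bx$ are i.i.d.\ $\mathcal N_p(0,\Sigma)$ and independent of $\eps$. The matrix $\Sigma$ is known and positive definite, $\sigma$ is unknown, and $n,p$ are arbitrary. Put $Z=\bx\Sigma^{-1/2}$, $M=\Sigma^{1/2}$ and $\theta=\Sigma^{1/2}\beta^0/\tau$, where $\tau^2=(\beta^0)^T\Sigma\beta^0+\sigma^2$.
\end{description}
In (R) we parametrize the model by $\theta$, with $\|\theta\|<1$, and by $\tau$. We keep $\tau$ fixed whenever two values of $\theta$ are compared. Throughout, $G$ is a standard Gaussian array of the same shape as $Z$, independent of the data.

\subsection{Clustering}

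A hierarchy $\T$ is a family of nonempty subsets of $\{1,\dots,p\}$, any two of which are nested or disjoint. It may be computed from $M$ in any way.

For a group $C$, let $U_C$ consist of those vectors in the column space of $M$ that are orthogonal to all columns outside $C$. Let $P_C$ be the orthogonal projection onto $U_C$. In (R) it is applied to each row of $Z$ and $G$. Note that $C\subseteq D$ implies $U_C\subseteq U_D$.

We call $P_C\theta$ the \emph{partial signal} of $C$. It depends on the coefficients only through $\beta^0_C$, apart from the scale $\tau$, and it vanishes under $H_{0,C}$. In (F), $\|P_C\theta\|^2$ is the noncentrality parameter of the partial F-test. In (R), it is the fraction of the variance of the response that is explained by $C$ and by no other variables.

\subsection{Global testing}

A global test of level $\alpha_0$ is a measurable function $\varphi(Z,\by)\in[0,1]$ with $\EE\varphi(G,y)\le\alpha_0$ for all $y$. In (F) the second argument is omitted. The type II error is
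$$\delta(\theta)=1-\EE_\theta\,\varphi .$$
Any test may be used, for example a scan statistic, higher criticism or a Bayes factor.

\subsection{Resampling}

Fix $\lambda\ge1$. For each cluster $C$ define
\begin{equation}\label{resample}
Z^C=\lambda^{-1}P_CZ+\sqrt{1-\lambda^{-2}}\,P_CG+(I-P_C)G .
\end{equation}
For $\lambda=1$ this keeps the part of the data specific to $C$ and replaces the rest by fresh noise. For $\lambda>1$ the retained part is also slightly blurred.

\subsection{Aggregation and hierarchical adjustment}

Let $\psi_C=\EE[\varphi(Z^C,\by)\mid Z,\by]$ be the frequency with which the global test rejects the resampled data. For $\gamma\in(0,1)$, typically $\gamma=1/2$, we reject the clusters in
$$\T_{rej}=\{C\in\T:\ \psi_D\ge\gamma\text{ for some }D\in\T\text{ with }D\subseteq C\}.$$
If $\varphi$ is given by a p-value, this amounts to comparing the $\gamma$-quantile of the resampled p-values with $\alpha_0$. Quantile aggregation goes back to Meinshausen et al.\ (2009). Unlike in Mandozzi and B\"uhlmann (2016), the quantile is not multiplied by a factor depending on the cluster.

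In practice $\psi_C$ is an average over $B$ draws of $G$. By Hoeffding's inequality and $|\T|<2p$, all averages are within $u$ of their limits except with probability $4pe^{-2Bu^2}$. Thus $O(p\log p)$ evaluations of the global test suffice.

\subsection{Schematic summary of the method}

\begin{description}
\item[Step 1: Clustering.] $M\ \longrightarrow\ \T$ and $(P_C)_{C\in\T}$.
\item[Step 2: Global testing.] Choose $\varphi$ of level $\alpha_0$.
\item[Step 3: Resampling.] $Z\ \longrightarrow\ Z^C\ \longrightarrow\ \varphi(Z^C,\by)$, repeatedly for each $C$.
\item[Step 4: Aggregation and hierarchical adjustment.] $\varphi(Z^C,\by)\ \longrightarrow\ \psi_C\ \longrightarrow\ \T_{rej}$.
\end{description}

\section{Familywise error rate control}\label{sec:fwer}

Let $\T_0$ be the set of clusters whose null hypothesis is true. The design enters our bounds through
\begin{equation}\label{Lambda}
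\Lambda=\max\Big\{1,\ \max_{\mathcal A}\Big\|\sum_{C\in\mathcal A}P_C\Big\|\Big\},
\end{equation}
where $\mathcal A$ runs over the families of pairwise disjoint clusters and $\|\cdot\|$ is the operator norm. We always have $\Lambda\le p$. If the columns of $M$ are orthogonal, then $\Lambda=1$.

\begin{theo}\label{th1}
Assume $\Lambda=1$ and take $\lambda=1$. Let $0<\alpha<\gamma<1$, and let $\varphi$ be any global test of level $\alpha_0\le\gamma\alpha-\alpha^2/2$. Then for every $\beta^0$:
\begin{enumerate}
\item $\PP(\T_{rej}\cap\T_0\ne\emptyset)\le\alpha$.
\item $\PP(C\notin\T_{rej})\le\delta(P_C\theta)/(1-\gamma)$ for every $C\in\T$.
\end{enumerate}
\end{theo}

With $\gamma=1/2$, a global test of level $0.02375$ gives an FWER of at most $0.05$, whatever the size and depth of the tree. The factor $\gamma$ comes from Markov's inequality and would appear for a single cluster as well. Testing the entire hierarchy costs only the term $\alpha^2/2$.

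The proof uses Gaussianity only to obtain independence. It applies equally to independent covariates with any known distributions and to any response model. In that case $Z^C$ keeps the columns in $C$ and redraws the others.

The next theorem allows arbitrary correlation.

\begin{theo}\label{th2}
Consider any design. Let $s>0$ and $\lambda=\sqrt{1+2s}$, and let $\varphi$ be any global test of level $\alpha_0<\gamma$. Then for every $\beta^0$:
\begin{enumerate}
\item $\displaystyle \PP(\T_{rej}\cap\T_0\ne\emptyset)\le\frac{4\Lambda}{\min(s,1)}\Big(\frac{\alpha_0}{(\gamma-\alpha_0)^2}\Big)^{1+s}$.
\item $\PP(C\notin\T_{rej})\le\delta(P_C\theta/\lambda)/(1-\gamma)$ for every $C\in\T$.
\end{enumerate}
\end{theo}

The constant need not be known to the user. By Lemma \ref{lem2} below, the FWER is controlled by the law of $\max_C\psi_C$ with $Z$ replaced by $G$, as in the method of Westfall and Young (1993). So $\gamma$ can be calibrated by simulation.

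The number $\Lambda$ is not a condition number. It can stay bounded while correlations tend to one. Suppose that $\Sigma=M^TM$ is invertible. Write $\Lambda^*(\Sigma)$ for the value of (\ref{Lambda}) when $\mathcal A$ runs over \emph{all} families of disjoint groups. Then $\Lambda\le\Lambda^*(\Sigma)$ for every hierarchy.

\begin{prop}\label{prop1}
\begin{enumerate}
\item If $\Sigma^{-1}=A^TA$ and each row of $A$ has at most $d$ nonzero entries, then $\Lambda^*(\Sigma)\le d$.
\item If $\Sigma=\Sigma_0+R$, with $\Sigma_0$ positive definite and $R$ positive semidefinite of rank $m$, then $\Lambda^*(\Sigma)\le2(m+1)\Lambda^*(\Sigma_0)$.
\item If $\Sigma$ is block diagonal, then $\Lambda^*(\Sigma)$ is at most the largest value of $\Lambda^*$ among the blocks.
\end{enumerate}
\end{prop}

\noindent\textbf{Example.} A Gaussian Bayesian network with at most $d-1$ parents per variable has $\Lambda\le d$, whatever its coefficients. In particular, a first-order autoregression has $\Lambda\le2$. Adding $m$ latent factors gives $\Lambda\le2d(m+1)$. Independent equicorrelated blocks have $\Lambda\le4$ for all block sizes and all correlations in $[0,1)$. This covers the three synthetic designs of Mandozzi and B\"uhlmann (2016).

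\section{Optimality of the resolution}\label{sec:opt}

Any multiple testing procedure defines a global test, namely the indicator that it rejects something. Inserting this test into Theorem \ref{th1} or \ref{th2} gives the following comparison.

\begin{corr}\label{cor1}
Let $\mathcal P$ be any procedure that, under $\beta^0=0$, makes a rejection with probability at most $\alpha_0$ (conditionally on $\by$ in setting (R)). There is a global test for which our method has the FWER bound of Theorem \ref{th1} or \ref{th2}, respectively, and
$$\PP_\theta(C\notin\T_{rej})\le\frac1{1-\gamma}\,\PP_{P_C\theta/\lambda}(\mathcal P\text{ does not reject }C)\quad\text{for all }\theta\text{ and }C.$$
\end{corr}

The competitor needs only weak error control, and it is evaluated with all other signal removed.

To describe a resolution, we prescribe for each cluster a set $T_C\subseteq U_C$ of partial signals at which $C$ should be found. For example, $T_C$ may contain the partial signals of norm at least $r_C$ that come from at most $k_C$ variables. Consider a sequence of such problems. We call $(T_C)$ \emph{attainable} if there are procedures whose FWER tends to zero uniformly and for which
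$$\max_{C}\ \sup_{\theta:\,P_C\theta\in T_C}\PP_\theta(C\text{ is not rejected})\to0 .$$
We call it \emph{detectable} if $\theta=0$ can be tested against $\theta\in\bigcup_CT_C$ with both maximal errors tending to zero. In (R), all limits are uniform in $\tau$.

\begin{corr}\label{cor2}
Assume that $\Lambda$ stays bounded. If $(T_C)$ is attainable, then it is detectable. If it is detectable, then our method attains $(\lambda_nT_C)$ for some $\lambda_n\to1$. If $\Lambda=1$, one can take $\lambda_n=1$.
\end{corr}

Optimality refers here to guarantees that hold for all values of the coefficients outside the cluster.

\medskip\noindent\textbf{Example.} In (F), put any prior on pairs $(C,t)$ with $t\in U_C$. Let $\varphi$ be the Neyman--Pearson test of level $\alpha_0$ against the resulting mixture, and let $\bar\delta$ be its average type II error. Every procedure with FWER at most $\alpha_0$ misses $C$ at $\theta=t$ with average probability at least $\bar\delta$. With $\gamma=1/2$, our method misses $C$ with average probability at most $2\bar\delta$ whenever the partial signal is $\lambda t$.

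\subsection{The role of the design}

For fixed small $\alpha_0$, Theorem \ref{th2} controls the FWER at a fixed level with $\lambda$ of order $\sqrt{\log(e\Lambda)}$. No method can improve this order for all designs. We write $\Phi$ for the standard normal distribution function.

\begin{prop}\label{prop2}
In (F), let $\sigma=1$ and $(\bx^T\bx)^{-1}=I+\mathbf 1\mathbf 1^T$, and let $\T$ consist of the root and the singletons. Then $\Lambda=(p+1)/2$. Let $t_j$ be the partial signal of $\{j\}$ when $\beta^0_j=r>0$. Some global test has both errors at most $\Phi(-r/4)$ against $\{t_1,\dots,t_p\}$. On the other hand, suppose that a procedure with FWER at most $\alpha$ rejects each $\{j\}$ with probability at least $\pi$ whenever $\beta^0_j=r$. Then $\pi^2\le\alpha(1+e^{r^2}/p)$.
\end{prop}

\subsection{The role of the hierarchy}

The method can be applied to any family $\F$ of groups in place of $\T$. The VC dimension of $\F$ is the largest size of a set $A$ all of whose subsets have the form $C\cap A$ with $C\in\F$. It is at most two for a hierarchy and for the family of all intervals.

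\begin{theo}\label{th3}
In (F), let $\sigma=1$ and $\bx^T\bx=I$, and let $\F$ have VC dimension $V\ge1$.
\begin{enumerate}
\item Let $\alpha\in(0,1)$, $\alpha_0\le1/4$, $\gamma=1/2$ and $\lambda=70\sqrt{\max\{4V,\log(1/\alpha)\}}$. For every global test of level $\alpha_0$, the method has FWER at most $\alpha$. It misses each $C\in\F$ with probability at most $2\delta(P_C\theta/\lambda)$.
\item If $V\ge200$, there are $\F'\subseteq\F$ and vectors $t_C\in U_C$, $C\in\F'$, with two properties. For every $r>0$, some global test has both errors at most $\Phi(-r/8)$ against $\{rt_C:C\in\F'\}$. For $0<r\le\frac14\sqrt{V/\log V}$, every procedure that rejects each $C\in\F'$ with probability at least $1/2$ at $\theta=rt_C$ has FWER at least $2/5$ for some $\beta^0$.
\end{enumerate}
\end{theo}

Thus, for orthogonal designs, localization costs a bounded factor for all alternatives if and only if the VC dimension is bounded. The number of groups plays no role.

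\section{Robustness with respect to the design and the errors}\label{sec:robust}

For a fixed design with $p\gg n$, the space $U_C$ is typically trivial, and inference must rely on sparsity. We now assume that $\beta^0$ has at most $k$ nonzero entries, where $1\le k\le p/2$. We assume nothing about $\bx$. In place of the Gaussian errors in (\ref{model}), we allow all \emph{$\sigma$-sub-Gaussian} errors, meaning
$$\EE\exp\langle v,\eps\rangle\le\exp(\sigma^2\|v\|^2/2)\quad\text{for all }v\in\RR^n .$$
The bound $\sigma$ is known, and the errors may be dependent.

For each group $C$, prescribe a possibly empty set $\B_C\subseteq\RR^C$ of coefficient vectors at which $C$ should be found. Let
$$\B=\{\beta:\ \|\beta\|_0\le2k,\ \beta_C\in\B_C\text{ for some }C\},$$
which we assume to be nonempty. Define
\begin{equation}\label{Gamma}
\Gamma=\inf_\mu\ \sup_{v\in\RR^n}\int\exp\Big(\frac{\langle v,\bx\beta\rangle}{\sigma}-\frac{\|v\|^2}2\Big)\,d\mu(\beta),
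\end{equation}
where $\mu$ runs over the finitely supported probability measures on $\B$. Then $1\le\Gamma<\infty$. Given a set $K\subseteq\RR^n$, consider the rule
\begin{equation}\label{rule}
\text{reject $H_{0,C}$ if no $b$ with $\|b\|_0\le k$ and $b_C=0$ satisfies }\by-\bx b\in K .
\end{equation}

\begin{theo}\label{th4}
The following holds for every design matrix and all sets $\B_C$.
\begin{enumerate}
\item There is an open convex set $K$ such that, for all $k$-sparse $\beta^0$ and all $\sigma$-sub-Gaussian errors, the rule (\ref{rule}) has FWER at most $1/\Gamma$ over all groups. With probability at least $1-1/\Gamma$ it rejects every $C$ with $\beta^0_C\in2\B_C$.
\item Suppose that a test of $\beta^0=0$ has level $\alpha_0$ for all $\sqrt2\sigma$-sub-Gaussian errors. Suppose that it has power at least $\pi>0$ on $\B$ for $\mathcal N_n(0,\sigma^2I)$ errors. Then $1/\Gamma\le2e\alpha_0/\pi$.
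\item Suppose that, for $\mathcal N_n(0,\sigma^2I)$ errors only, a test of $\beta^0=0$ has level $\alpha_0$ and power at least $\pi>0$ on $c\B$, where $c=(4k\log(ep/k))^{-1/4}$. Then $1/\Gamma\le\sqrt{e\alpha_0}/\pi$.
\end{enumerate}
\end{theo}

Parts 1 and 2 determine the attainable resolution under sub-Gaussian errors for each individual design, multiplicity included. After rescaling to a common noise class, the loss is a factor $2\sqrt2$ in the signal, a factor $2$ in the sparsity and a factor $2e/\pi$ in the level. Part 3 compares with competitors that are valid only for i.i.d.\ Gaussian errors. There the loss in the signal is at most $2/c$, which is not a constant.

\medskip\noindent\textbf{Example.} Let $u_i$ be unit vectors and $t_i\ge0$. Suppose that every $\beta\in\B$ satisfies $\langle u_i,\bx\beta\rangle\ge\sigma t_i$ for some $i$. Taking $v=t_iu_i$ in (\ref{Gamma}) and summing over $i$ gives $1/\Gamma\le\sum_ie^{-t_i^2/2}$. So $\Gamma$ accounts for every certificate of this kind, such as those built from the columns of $\bx$ or from debiasing directions.

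\section{Conclusions}

On a hierarchy, the finest attainable resolution is decided by a global testing problem, and resampling converts a solution of that problem into a procedure with strong error control. Correlation enters through $\Lambda$, and the family of groups through its VC dimension. Under sub-Gaussian errors, a corresponding equivalence holds for every sparse model with fixed design.

Some questions remain. The method of Section \ref{sec:method} needs a known noise level or a known covariance. The rule of Section \ref{sec:robust} involves a search over supports, and we do not claim that it can be computed in polynomial time. For sparse fixed designs with exactly Gaussian errors, we have not closed the gap in part 3 of Theorem \ref{th4}. We have not studied the false discovery rate or the empirical performance of the methods.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=2pt}
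\item Addario-Berry, L., Broutin, N., Devroye, L. and Lugosi, G. (2010). On combinatorial testing problems. \emph{Ann. Statist.}, 38:3063--3092.
\item Arias-Castro, E., Cand\`es, E. and Plan, Y. (2011). Global testing under sparse alternatives: ANOVA, multiple comparisons and the higher criticism. \emph{Ann. Statist.}, 39:2533--2556.
\item Cairoli, R. (1970). Une in\'egalit\'e pour martingales \`a indices multiples et ses applications. \emph{S\'eminaire de Probabilit\'es IV}, 1--27.
\item Cand\`es, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B}, 80:551--577.
\item C\'ordoba, A. and Fefferman, R. (1975). A geometric proof of the strong maximal theorem. \emph{Ann. of Math.}, 102:95--100.
\item Donoho, D. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.}, 22:238--270.
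\item Dubey, P. and Huo, X. (2026). Optimal multiple testing under family-wise error control: elementary symmetric polynomials and a scalable algorithm. arXiv:2604.10986.
\item Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2016). Family-wise separation rates for multiple testing. \emph{Ann. Statist.}, 44:2533--2563.
\item Goeman, J. and Finos, L. (2012). The inheritance procedure: multiple testing of tree-structured hypotheses. \emph{Stat. Appl. Genet. Mol. Biol.}, 11(1).
\item Goeman, J., van de Geer, S. and van Houwelingen, H. (2006). Testing against a high dimensional alternative. \emph{J. R. Stat. Soc. B}, 68:477--493.
\item Guo, Z., Renaux, C., B\"uhlmann, P. and Cai, T. (2021). Group inference in high dimensions with applications to hierarchical testing. \emph{Electron. J. Stat.}, 15:6633--6676.
\item Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory A}, 69:217--232.
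\item Ingster, Y., Tsybakov, A. and Verzelen, N. (2010). Detection boundary in sparse regression. \emph{Electron. J. Stat.}, 4:1476--1526.
\item Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\item Juditsky, A. and Nemirovski, A. (2020). On polyhedral estimation of signals via indirect observations. \emph{Electron. J. Stat.}, 14:458--502.
\item Kotekal, S. and Gao, C. (2021). Minimax rates for sparse signal detection under correlation. arXiv:2110.12966.
\item Larsson, M., Ramdas, A. and Ruf, J. (2025). E-variables for hypotheses generated by constraints. Preprint.
\item Mandozzi, J. and B\"uhlmann, P. (2016). Hierarchical testing in the high-dimensional setting with correlated variables. \emph{J. Amer. Statist. Assoc.}, 111:331--343. arXiv:1312.5556.
\item Meinshausen, N. (2008). Hierarchical testing of variable importance. \emph{Biometrika}, 95:265--278.
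\item Meinshausen, N. (2015). Group bound: confidence intervals for groups of variables in sparse high dimensional regression without assumptions on the design. \emph{J. R. Stat. Soc. B}, 77:923--945.
\item Meinshausen, N., Meier, L. and B\"uhlmann, P. (2009). P-values for high-dimensional regression. \emph{J. Amer. Statist. Assoc.}, 104:1671--1681.
\item Nagda, A. and Wein, A. (2026). From weak to strong testing in Gaussian models. arXiv:2609.36050.
\item Nelson, E. (1973). The free Markoff field. \emph{J. Funct. Anal.}, 12:211--227.
\item Organ, S., Kenney, T. and Gu, H. (2026). Setwise hierarchical variable selection and the generalized linear step-up procedure for false discovery rate control. arXiv:2603.02160.
\item Rosset, S., Heller, R., Painsky, A. and Aharoni, E. (2022). Optimal and maximin procedures for multiple testing problems. \emph{J. R. Stat. Soc. B}, 84:1105--1128.
\item Sesia, M., Katsevich, E., Bates, S., Cand\`es, E. and Sabatti, C. (2020). Multi-resolution localization of causal variants across the genome. \emph{Nat. Commun.}, 11:1093.
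\item van de Geer, S., B\"uhlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.}, 42:1166--1202.
\item Wasserman, L. and Roeder, K. (2009). High dimensional variable selection. \emph{Ann. Statist.}, 37:2178--2201.
\item Westfall, P. and Young, S. (1993). \emph{Resampling-Based Multiple Testing}. Wiley.
\item Zhang, C.-H. and Zhang, S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B}, 76:217--242.
\end{list}}

\section*{Proofs}

\subsection*{Preliminaries}

For a function $f$ of $G$, write $\|f\|_q$ for its $L^q$ norm and $E_Cf=\EE[f\mid P_CG]$. Let $N_\eta f(z)=\EE f(\eta z+\sqrt{1-\eta^2}\,G)$ be the noise operator. These operators commute, and $N_\eta N_\zeta=N_{\eta\zeta}$. With $\by$ held fixed, (\ref{resample}) gives
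$$\psi_C=(N_{1/\lambda}E_C\varphi)(Z).$$
Besides Doob's maximal inequality, we use the following published results.
\begin{itemize}
\item \emph{Chaos expansion} (Janson, 1997). Each $f\in L^2$ corresponds to symmetric tensors $a_m$ of order $m\ge0$, with $a_0=\EE f$ and $\|f\|_2^2=\sum_mm!\|a_m\|^2$. The operator $E_C$ maps $a_m$ to $P_C^{\otimes m}a_m$, and $N_\eta$ maps it to $\eta^ma_m$.
\item \emph{Hypercontractivity} (Nelson, 1973). If $q\ge2$ and $\eta^2\le1/(q-1)$, then $\|N_\eta f\|_q\le\|f\|_2$.
\item \emph{Packing bound} (Haussler, 1995). Let $\F$ have VC dimension $V$, let $\nu$ be a probability measure, and let $0<\epsilon\le1$. A subfamily with all pairwise distances $\nu(C\triangle D)>\epsilon$ has at most $e(V+1)(2e/\epsilon)^V$ members.
\end{itemize}
We also use a standard consequence of the Cauchy--Schwarz inequality. If a test of $\mathcal N(0,I)$ has level $\alpha$ and average power $\pi$ against $\mathcal N(x,I)$ with $x\sim\mu$, then
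\begin{equation}\label{second}
\pi^2\le\alpha\iint e^{\langle x,x'\rangle}\,d\mu(x)\,d\mu(x').
\end{equation}

The first two lemmas hold for any family of groups.

\begin{lemm}\label{lem1}
For all $\theta$ and $C$, we have $\PP_\theta(\psi_C<\gamma)\le\delta(P_C\theta/\lambda)/(1-\gamma)$.
\end{lemm}
\begin{proof}
In (F), $Z^C\sim\mathcal N(P_C\theta/\lambda,I)$. In (R), the rows $(z_i,y_i)$ of $(Z,\by)$ are i.i.d.\ centered Gaussian, with $\mathrm{Cov}(z_i)=I$, $\mathrm{Var}(y_i)=\tau^2$ and $\mathrm{Cov}(z_i,y_i)=\tau\theta$. The rows of $(Z^C,\by)$ have the same description, with $\theta$ replaced by $P_C\theta/\lambda$. In both settings, therefore, $\EE_\theta(1-\psi_C)=\delta(P_C\theta/\lambda)$. Apply Markov's inequality to $1-\psi_C\ge0$.
\end{proof}

This proves the power statements in Theorems \ref{th1}, \ref{th2} and \ref{th3}.

\begin{lemm}\label{lem2}
For every $\beta^0$, the FWER is at most the probability that $\max_C\psi_C\ge\gamma$ when $Z$ is replaced by $G$.
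\end{lemm}
\begin{proof}
Let $A$ be the complement of $S_0$. A false rejection requires $\psi_D\ge\gamma$ for some $D\subseteq A$. Since $U_D\subseteq U_A$, these statistics depend on $Z$ only through $P_AZ$. We have $P_A\theta=0$. Hence $P_AZ$ has the law of $P_AG$. In (R) it is also uncorrelated with $\by$, and thus independent of $\by$.
\end{proof}

In the proofs of error control we therefore take $Z=G$, fix the value of $\by$ in (R), and put $a=\EE\varphi\le\alpha_0$.

\begin{lemm}\label{lem3}
If $\EE f=0$ and the clusters in $\mathcal A$ are pairwise disjoint, then $\sum_{C\in\mathcal A}\|E_Cf\|_2^2\le\Lambda\|f\|_2^2$.
\end{lemm}
\begin{proof}
For $m\ge1$ we have $P_C^{\otimes m}\preceq P_C\otimes I^{\otimes(m-1)}$. Summing over $C$ gives $\sum_CP_C^{\otimes m}\preceq\Lambda I$, and hence $\sum_C\|P_C^{\otimes m}a_m\|^2\le\Lambda\|a_m\|^2$. Multiply by $m!$ and sum over $m\ge1$.
\end{proof}

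\subsection*{Proof of Theorem \ref{th1}}

Since $\Lambda=1$, the spaces $U_C$ and $U_D$ of disjoint clusters are orthogonal. So $P_CG$ and $P_DG$ are independent. Define the events
$$A_C=\{\psi_C\ge\gamma\text{ and }\psi_D<\gamma\text{ for all clusters }D\subsetneq C\}.$$
The event $A_C$ is determined by $P_CG$. For two distinct clusters, $A_C$ and $A_D$ are disjoint if the clusters are nested, and independent otherwise. In both cases
\begin{equation}\label{pair}
\PP(A_C\cap A_D)\le\PP(A_C)\PP(A_D).
\end{equation}
If $\max_C\psi_C\ge\gamma$, then some $A_C$ occurs. It thus suffices to show that $m=\sum_C\PP(A_C)$ is at most $\alpha$.

Suppose $m>\alpha$, and choose $u$ with $\alpha<u\le\min(m,\gamma)$. Let $\xi_C$ be independent Bernoulli variables with mean $u/m$, independent of $G$. Put $W=\sum_C\xi_C1_{A_C}$. Then $\EE W=u$, and $\EE[W(W-1)]\le u^2$ by (\ref{pair}). Since $\psi_C=E_C\varphi$,
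$$\EE[\varphi1_{A_C}]=\EE[\psi_C1_{A_C}]\ge\gamma\PP(A_C),$$
and hence $\EE[\varphi W]\ge\gamma u$.

For $\varphi\in[0,1]$ and an integer $W\ge0$ we have $\varphi W\le\varphi+W(W-1)/2$. Taking expectations gives $\gamma u-u^2/2\le\alpha_0$. But $x\mapsto\gamma x-x^2/2$ is strictly increasing on $[0,\gamma]$, so the left side exceeds $\gamma\alpha-\alpha^2/2\ge\alpha_0$. This is a contradiction. \qed

\subsection*{Proof of Theorem \ref{th2}}

Put $v(C)=\|E_C\varphi-a\|_2^2$. Then $v(C)\le\mathrm{Var}(\varphi)\le\alpha_0$. If $v(C)=0$, then $\psi_C=a<\gamma$ almost surely. The other clusters fall into the layers
$$\T_j=\{C:\ 2^{-j-1}\alpha_0<v(C)\le2^{-j}\alpha_0\},\qquad j\ge0 .$$
The minimal members of $\T_j$ with respect to inclusion are pairwise disjoint. By Lemma \ref{lem3}, there are at most $2^{j+1}\Lambda$ of them. Every member of $\T_j$ contains a minimal one, and the members containing a given minimal one are totally ordered. So $\T_j$ is covered by at most $2^{j+1}\Lambda$ chains contained in $\T_j$.

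Consider one such chain, with largest member $C^*$. Along the chain, $\psi_C-a=E_C(\psi_{C^*}-a)$ is a martingale. Let $q=1+\lambda^2=2+2s$. Hypercontractivity gives
$$\|\psi_{C^*}-a\|_q\le v(C^*)^{1/2}\le(2^{-j}\alpha_0)^{1/2}.$$
By Doob's inequality, the probability that $\psi_C\ge\gamma$ somewhere on the chain is at most
$$\frac{\|\psi_{C^*}-a\|_q^q}{(\gamma-a)^q}\le\Big(\frac{2^{-j}\alpha_0}{(\gamma-\alpha_0)^2}\Big)^{1+s}.$$
Summing over chains and layers yields
$$\PP\big(\max_C\psi_C\ge\gamma\big)\le2\Lambda\Big(\frac{\alpha_0}{(\gamma-\alpha_0)^2}\Big)^{1+s}\sum_{j\ge0}2^{-js}.$$
Finally, $1-2^{-s}\ge\min(s,1)/2$. \qed

\subsection*{Proof of Proposition \ref{prop1}}

Let $\Theta=\Sigma^{-1}$. The space $U_C$ is spanned by the columns of $M\Theta$ with index in $C$, and $M\Theta$ has Gram matrix $\Theta$. Let $J:\bigoplus_{C\in\mathcal A}U_C\to\sum_{C\in\mathcal A}U_C$ be the summation map. Then $\|\sum_CP_C\|=\|JJ^T\|=\|J\|^2$. This is the smallest $L$ such that
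\begin{equation}\label{gram}
x^T\Theta x\le L\sum_{C\in\mathcal A}x_C^T\Theta x_C
\end{equation}
for all $x=\sum_Cx_C$, where $x_C\in\RR^p$ is supported on $C$.

\emph{Part 1.} Each row $A_i$ meets at most $d$ of the groups, so $(A_ix)^2\le d\sum_C(A_ix_C)^2$. Sum over $i$.

\emph{Part 2.} Let $\Theta_0=\Sigma_0^{-1}$ and $L_0=\Lambda^*(\Sigma_0)$. We can write $\Theta=\Theta_0^{1/2}(I-Q)\Theta_0^{1/2}$, where $0\preceq Q\preceq I$ and $Q$ has rank at most $m$. Let $P_C^0$ project onto the span of the columns of $\Theta_0^{1/2}$ with index in $C$. Then $\sum_{C\in\mathcal A}\mathrm{tr}(QP^0_C)\le mL_0$. So at most $2mL_0$ groups have $\mathrm{tr}(QP_C^0)>1/2$, and their projections $P_C$ contribute at most $2mL_0$ to the norm.

For every other group, $x_C^T\Theta x_C\ge x_C^T\Theta_0x_C/2$. If $x$ is supported on these groups, then
$$x^T\Theta x\le x^T\Theta_0x\le L_0\sum_Cx_C^T\Theta_0x_C\le2L_0\sum_Cx_C^T\Theta x_C .$$
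So they contribute at most $2L_0$.

\emph{Part 3.} Both sides of (\ref{gram}) are sums over the blocks. Apply (\ref{gram}) within each block. \qed

\subsection*{Proof of Corollary \ref{cor2}}

If $(T_C)$ is attainable, the indicator of at least one rejection shows that it is detectable, because $P_Ct=t$ for $t\in T_C$.

Conversely, take tests whose two errors are at most $\epsilon_n\to0$, with $\epsilon_n>0$. In (R) we first make them conditional tests. Put $a(y)=\EE\varphi(G,y)$, and replace $\varphi$ by $\varphi\,1\{a(\by)\le\sqrt{\epsilon_n}\}$. The law of $\by$ is $\mathcal N_n(0,\tau^2I)$ for every $\theta$. By Markov's inequality, the type II error therefore grows by at most $\sqrt{\epsilon_n}$. In both settings we now have global tests of level $\alpha_0=\sqrt{\epsilon_n}$ whose type II error tends to zero on $\bigcup_CT_C$.

Apply Theorem \ref{th2} with $\gamma=1/2$ and $s=\sqrt{\Lambda\alpha_0}\to0$. Once $\alpha_0\le1/20$ and $s\le1$, the FWER is at most $(4\Lambda/s)\,5\alpha_0=20\sqrt{\Lambda\alpha_0}$, which tends to zero. Part 2 of that theorem gives the power. If $\Lambda=1$, use Theorem \ref{th1} with $\gamma=1/2$ and $\alpha=4\alpha_0$ instead. \qed

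\subsection*{Proof of Proposition \ref{prop2}}

The space $U_{\{j\}}$ is spanned by the $j$th column $u_j$ of $\bx(\bx^T\bx)^{-1}$. These vectors have Gram matrix $I+\mathbf1\mathbf1^T$. Hence $\Lambda=(p+1)/2$ and $t_j=ru_j/2$. Let $w$ be the unit vector proportional to $\sum_ju_j$. Then
$$\langle w,t_j\rangle=\frac r2\,\frac{p+1}{\sqrt{p^2+p}}\ge\frac r2 ,$$
so the test $\langle w,Z\rangle>r/4$ has the stated errors.

For the second claim, apply (\ref{second}) to the indicator of at least one rejection, with $\mu$ uniform on the vectors $r\bx e_j$. Since $\bx^T\bx=I-\mathbf1\mathbf1^T/(p+1)$, the double integral is at most $1+e^{r^2}/p$. \qed

\subsection*{Proof of Theorem \ref{th3}}

Choose coordinates in $\RR^n$ such that the columns of $\bx$ are the first $p$ unit vectors.

\medskip\noindent\textbf{Proof of the first assertion.}
Let $q=\max\{4V,\log(1/\alpha)\}$ and $\zeta=1/70$, so that $1/\lambda=\zeta/\sqrt q$. Expand $\varphi=\sum_\kappa c_\kappa H_\kappa$ in orthonormal Hermite polynomials. The operator $E_C$ keeps the terms whose multi-index $\kappa$ is supported in $C$. For $1\le j\le p$ put
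$$w_j=\sum_{\kappa:\,\kappa_j>0}\zeta^{2|\kappa|}c_\kappa^2 .$$
We have $d\zeta^{2d}\le\zeta^2$ for $d\ge1$, and $\mathrm{Var}(\varphi)\le1/4$. Hence $\sum_jw_j\le\zeta^2/4$. Choose a probability measure $\nu$ on $\{1,\dots,p\}$ with $w_j\le\zeta^2\nu(\{j\})/4$ for all $j$.

A multi-index that is supported in exactly one of $C$ and $D$ has a nonzero entry in $C\triangle D$. Together with hypercontractivity, this gives
\begin{equation}\label{incr}
\|\psi_C-\psi_D\|_q\le\|N_\zeta(E_C\varphi-E_D\varphi)\|_2\le\frac\zeta2\sqrt{\nu(C\triangle D)} .
\end{equation}
This includes $D=\emptyset$, for which $\psi_\emptyset=a$.

Let $\F_0=\{\emptyset\}$. For $j\ge1$, let $\F_j$ be a maximal subfamily of $\F$ with pairwise distances greater than $4^{-j}$. The packing bound gives $|\F_j|\le(30\cdot4^j)^V$. Assign to each $C\in\F_j$ a parent $C'\in\F_{j-1}$ with $\nu(C\triangle C')\le4^{-(j-1)}$. By (\ref{incr}) and $q\ge4V$,
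$$\Big\|\max_{C\in\F_j}|\psi_C-\psi_{C'}|\Big\|_q\le|\F_j|^{1/q}\,\zeta2^{-j}\le30^{1/4}\zeta\,2^{-j/2}.$$
Since $\F$ is finite, for large $J$ each $C\in\F$ has distance zero from a member of $\F_J$. The two statistics then agree almost surely. Following parents down to $\F_0$ gives
$$\Big\|\max_{C\in\F}|\psi_C-a|\Big\|_q\le\frac{30^{1/4}\zeta}{\sqrt2-1}<\frac1{4e}.$$
As $a\le1/4$, Markov's inequality yields $\PP(\max_C\psi_C\ge1/2)\le e^{-q}\le\alpha$.

\medskip\noindent\textbf{Proof of the second assertion.}
Let $A$ be a set of size $V$ as in the definition of the VC dimension. For each $S\subseteq A$ choose $C(S)\in\F$ with $C(S)\cap A=S$. Let $\F'=\{C(S):|S|\ge V/4\}$ and $t_{C(S)}=V^{-1/2}1_S$. The statistic $V^{-1/2}\sum_{i\in A}Z_i$ has unit variance, and its mean at $rt_C$ is at least $r/4$. The threshold $r/8$ gives the stated errors.

Now let $b=r/\sqrt V\le1/(4\sqrt{\log V})$. Draw $S$ by including each $i\in A$ independently with probability $1/3$, and let $Z=b1_S+G$. Given $Z$, the events $\{i\in S\}$ are independent, with probabilities
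$$\pi_i=\frac{e^{bZ_i-b^2/2}}{2+e^{bZ_i-b^2/2}} .$$
We may therefore realize $S$ as $\{i:\omega_i\le\pi_i\}$, where the $\omega_i$ are uniform on $[0,1]$ and independent of each other and of $Z$. Put $S'=\{i:\omega_i>1-\pi_i\}$. Then $(S',Z)$ has the same law as $(S,Z)$.

The sets $S$ and $S'$ are disjoint unless some $\pi_i$ exceeds $1/2$. That requires
$$G_i>\frac{\log2}b-\frac b2\ge2\sqrt{\log V}$$
for some $i\in A$, which has probability at most $1/V$. By Hoeffding's inequality, $\PP(|S|<V/4)\le e^{-V/72}$.

The procedure applied to $Z$ thus rejects $C(S)$ with probability at least $(1-e^{-V/72})/2$. When $S\cap S'=\emptyset$, this is a false rejection for the parameter $b1_{S'}$. The FWER at $b1_{S'}$, averaged over $S'$, is therefore at least $(1-e^{-V/72})/2-1/V$. For $V\ge200$ this exceeds $2/5$. \qed

\subsection*{Proof of Theorem \ref{th4}}

By scaling we may take $\sigma=1$. Write $L_v(x)=\exp(\langle v,x\rangle-\|v\|^2/2)$, and regard the measures $\mu$ in (\ref{Gamma}) as measures on $\bx\B$. Let $\mathcal C$ be the convex hull of the functions $L_v$. Every $f\in\mathcal C$ is convex and satisfies $0\le f(x)\le e^{\|x\|^2/2}$. It also satisfies $\EE f(\eps)\le1$ for every $1$-sub-Gaussian $\eps$.

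\medskip\noindent\textbf{Proof of the first assertion.}
Let $F\subseteq\bx\B$ be finite and $g<\Gamma$. We claim that some $f\in\mathcal C$ exceeds $g$ everywhere on $F$. Otherwise the convex set $\{(f(x))_{x\in F}:f\in\mathcal C\}$ is disjoint from $(g,\infty)^F$. A separating hyperplane then gives a probability measure $\mu$ on $F$ with $\int L_v\,d\mu\le g$ for all $v$. This contradicts (\ref{Gamma}).

Take a dense sequence $x_1,x_2,\dots$ in $\bx\B$, and choose $f_m\in\mathcal C$ with $f_m>\Gamma-1/m$ on $\{x_1,\dots,x_m\}$. These functions are convex and locally uniformly bounded, so a subsequence converges locally uniformly. The limit $f$ is nonnegative, convex and continuous, and $f\ge\Gamma$ on $\bx\B$. By Fatou's lemma, $\EE f(\eps)\le1$ for every $1$-sub-Gaussian $\eps$.

Put $K=\{f<\Gamma\}$. By Markov's inequality, each of the events $\{\eps\in K\}$ and $\{-\eps\in K\}$ has probability at least $1-1/\Gamma$. On the first event, the choice $b=\beta^0$ in (\ref{rule}) prevents every false rejection.

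On the second event, suppose that $\beta^0_C\in2\B_C$ and that $C$ is not rejected. Then some $k$-sparse $b$ with $b_C=0$ has $\by-\bx b\in K$. The vector $(\beta^0-b)/2$ lies in $\B$, while convexity gives
$$\tfrac12\bx(\beta^0-b)=\tfrac12(\by-\bx b)+\tfrac12(-\eps)\in K .$$
This contradicts $f\ge\Gamma$ on $\bx\B$.

\medskip\noindent\textbf{Proof of the second assertion.}
Let $g>\Gamma$, and choose $\mu$ with
\begin{equation}\label{mgf}
\int e^{\langle v,x\rangle}\,d\mu(x)\le g\,e^{\|v\|^2/2}\quad\text{for all }v .
\end{equation}
Put $w=1/(eg)$ and draw $x\sim\mu$. Let $\xi$ equal $x$ or $-x$ with probability $w/2$ each, and $0$ otherwise. Then
$$\EE e^{\langle v,\xi\rangle}=1+w\int\big(\cosh\langle v,x\rangle-1\big)\,d\mu(x).$$
If $\|v\|^2\ge2$, then by (\ref{mgf}) this is at most $1+e^{\|v\|^2/2-1}\le e^{\|v\|^2/2}$. If $0<\|v\|^2<2$, put $t=\|v\|/\sqrt2$ and use $\cosh(ty)-1\le t^2(\cosh y-1)$. Applying (\ref{mgf}) to $\pm v/t$ gives the bound $1+wt^2ge=1+\|v\|^2/2\le e^{\|v\|^2/2}$. So $\xi$ is $1$-sub-Gaussian.

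The error $\xi+G$ is therefore $\sqrt2$-sub-Gaussian. With probability $w/2$ it equals $x+G$, which is an observation from the alternative with Gaussian errors. Hence $\alpha_0\ge\pi w/2=\pi/(2eg)$. Let $g\downarrow\Gamma$.

\medskip\noindent\textbf{Proof of the third assertion.}
Take $g$ and $\mu$ as in (\ref{mgf}), and put $H=2k\log(ep/k)$. Then $H\ge1$ and $2c^4=1/H$. For $|S|=2k$, let $\Pi_S$ project onto the span of the columns of $\bx$ in $S$. Insert $v=\Pi_SG/\sqrt2$ in (\ref{mgf}) and take expectations over $G$:
$$\int e^{\|\Pi_Sx\|^2/4}\,d\mu(x)\le g\,\EE e^{\|\Pi_SG\|^2/4}\le g\,2^k .$$
Each $x\in\bx\B$ equals $\Pi_Sx$ for some $S$. Hence
$$\int e^{\|x\|^2/4}\,d\mu(x)\le g\,2^k\binom p{2k}\le g\,e^H .$$
By (\ref{mgf}) and Jensen's inequality,
$$\iint e^{c^2\langle x,x'\rangle}\,d\mu(x)\,d\mu(x')\le g\int e^{c^4\|x\|^2/2}\,d\mu(x)\le g\,(g\,e^H)^{1/H}\le e\,g^2 .$$
Now (\ref{second}) gives $\pi^2\le e\alpha_0g^2$. Let $g\downarrow\Gamma$. \qed

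\end{document}
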